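# A direct proof of Schafhauser's AF-embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a separable exact C\*-algebra satisfying the UCT and having a faithful amenable trace embeds, preserving the trace, into a simple unital AF algebra with a unique trace. The embedding is built from one identity in $KK(A,R)$, where $R$ is the hyperfinite II₁ factor. The proof does not use the quasidiagonality theorem, the Elliott–Kucerovsky theorem, or a classification of approximate embeddings.

## 1. Introduction

A *trace* is a tracial state. We reprove the following theorem.

**Theorem 1** (Schafhauser [S1, Theorem A]). *Let $A$ be a separable exact C\*-algebra satisfying the UCT, and let $\tau$ be a faithful amenable trace on $A$. Then $A$ has a trace-preserving embedding into a simple unital AF algebra with a unique trace.*

### The known proof

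The proof in [S1] has four parts.

1. The quasidiagonality theorem of Tikuisis–White–Winter and Gabe [TWW, G1], reproved in [S2], supplies approximate embeddings.
2. One computes the K-theory of the trace-kernel ideal of an ultrapower, and shows that suitable separable subalgebras of it are stable and have the corona factorization property.
3. The Elliott–Kucerovsky theorem [EK] shows that the relevant representations are absorbing.
4. Existence and uniqueness theorems in the nuclear KK-theory of that ideal classify approximate embeddings, which are then intertwined.

The simplest account I know is the November 2026 survey [S4], which draws on [CGSTW]. It follows the same route, with Szabó's KK-uniqueness theorem [Sz] available in the last part.

### What is new

Throughout, $B$ is a simple, unital, infinite-dimensional AF algebra with a unique trace $\operatorname{tr}$. Its weak closure in the trace representation is the hyperfinite II₁ factor $R$, and $\iota:B\to R$ is the inclusion. We prove the following statement, which does not assume the UCT.

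**Theorem 2.** *Let $A$ be separable, unital and exact, and let $\theta:A\to R$ be an injective \*-homomorphism with $\theta(1)\neq1$. Suppose that $\kappa\in KK(A,B)$ satisfies $\iota_*\kappa=[\theta]$ in $KK(A,R)$. Then there is an embedding $\varphi:A\to B$ with $\operatorname{tr}\circ\varphi=\operatorname{tr}\circ\theta$ and $K_0(\varphi)=K_0(\kappa)$.*

Theorem 1 follows in a few lines. Of the four parts above, only the final elementary intertwining survives. We need no passage to separable subalgebras, no K-theory of sequence algebras, and no tensorial absorption. The quasidiagonality theorem for faithful amenable traces becomes a corollary, because traces on AF algebras are quasidiagonal.

Apart from the UCT, the KK-theoretic inputs are Kasparov's form of Voiculescu's theorem and the Dadarlat–Eilers theorem. The known proof also uses the second, and uses the Elliott–Kucerovsky generalization of the first.

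Here is the idea. The identity $\iota_*\kappa=[\theta]$ gives representations $\rho,\gamma$ over $B$ such that $\rho$ is asymptotically conjugate to $\theta\oplus\gamma$ over $R$. We approximate the conjugating unitaries by unitaries over $B$. This makes $\rho$ block diagonal up to an error that is small in trace. An explicit rotation moves that error into the corner $B$, and then $\rho$ is nearly block diagonal in norm. The same rotation shows that successive corners are nearly conjugate in $B$.

Several ingredients adapt existing ideas.

- The algebra $E$ below gives a variant of the trace-kernel extension used in [S1, S2].
- A KK-lifting hypothesis like that of Theorem 2 occurs in [S3].
- The combination of excision and comparison comes from Matui–Sato [MS].
- Lemma 7 is a quasicentral homotopy-lifting argument; compare [CS, En, Sh].
- Reindexing in the final intertwining follows [G2].

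Sections 2–4 prove Theorems 1 and 2. Section 5 is not needed for them. It shows that the rotation also gives the uniqueness half of [S1, Theorem D]. I do not treat the non-AF codomains considered in [S1].

## 2. Standard results, and the deduction of Theorem 1

The algebra $B$ has cancellation and has nonzero projections of arbitrarily small trace. Projections in $B$ with $\operatorname{tr}(p)<\operatorname{tr}(p')$ satisfy $p\precsim p'$. Also $K_0(R)=\mathbb R$ via the trace, and $K_1(R)=0$. As usual, the UCT applies to all σ-unital coefficient algebras [RS].

Let $A$ be separable and $D$ unital. A *representation over $D$* is a \*-homomorphism, not necessarily unital, from $A$ to $M(\mathcal K(H)\otimes D)$ for a separable Hilbert space $H$. It is *weakly nuclear* if its compressions $A\to M_n(D)$ are nuclear. A representation on $H$ is regarded as one over $D$ by tensoring with $1_D$.

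Write $\beta\sim\beta'$ if there are unitaries $U_n$ such that $U_n\beta(a)U_n^*-\beta'(a)$ lies in $\mathcal K(H)\otimes D$ and tends to $0$ for each $a$. A representation $\lambda$ is *absorbing* if $\beta\oplus\lambda\sim\lambda$ for every $\beta$. Its infinite repeat is denoted $\lambda_\infty$.

We use four published results.

**(C)** (Brown [Br, Theorems 3.2.2 and 4.3.3]; Connes [Co].) If $\tau$ is an amenable trace on a separable exact algebra $A$, then $\pi_\tau(A)''$ is hyperfinite. It therefore has a unital trace-preserving embedding into $R$.

**(K)** (Kasparov [Ka]; for this form see [DE2, §2].) Let $\lambda$ be a representation of $A$ on $H$. Suppose its unital extension to the forced unitization $A^+$ is faithful and has no nonzero compact operator in its range. Then $\beta\oplus\lambda\sim\lambda$ for every weakly nuclear representation $\beta$ over $D$.

**(DE)** (Dadarlat–Eilers [DE1, Theorems 3.8 and 3.10].) Let $(\alpha,\beta)$ be a Cuntz pair with class $0$ in $KK(A,D)$, and let $\lambda$ be absorbing. Then there is a norm-continuous path of unitaries $(u_t)_{t\ge0}$ in $1+\mathcal K\otimes D$ such that
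$$u_t(\alpha\oplus\lambda_\infty)(a)u_t^*\longrightarrow(\beta\oplus\lambda_\infty)(a)\qquad(a\in A).$$

**(X)** (Excision.) For a finite set $F\subset R$ and $\eta>0$, there is a partial isometry $v\in R$ such that $f=v^*v$ is a nonzero projection in $B$ and
$$\|v^*xv-\operatorname{tr}(x)f\|<\eta\qquad(x\in F).$$

To obtain this form of (X), note that $\operatorname{tr}$ is a weak\* limit of pure states of $R$ [Di, 11.2.4]. By [AAP, Proposition 2.3], there is a positive $c\in R$ of norm one with $\|c(x-\operatorname{tr}(x))c\|<\eta/4$ on $F$. Then $g=\chi_{[1/2,1]}(c)$ is nonzero and $\|g(x-\operatorname{tr}(x))g\|<\eta$. Choose a nonzero projection $f\in B$ with $\operatorname{tr}(f)\le\operatorname{tr}(g)$, and $v\in R$ with $v^*v=f$ and $vv^*\le g$.

Theorem 2 gives the existence half of [S1, Theorem D], without the assumption that $K_0(B)$ is divisible.

**Corollary 3.** *Let $(A,\tau)$ be as in Theorem 1, with $A$ unital. Let $\sigma:K_0(A)\to K_0(B)$ be a homomorphism with $\sigma[1]=[1]$ and $\operatorname{tr}_*\sigma=\tau_*$. Then $\sigma$ is induced by a unital trace-preserving embedding $A\to B$.*

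*Proof.* By (C) and the faithfulness of $\tau$, there is a unital trace-preserving embedding $\theta:A\to R$. By the UCT, $\sigma$ is induced by some $\kappa\in KK(A,B)$. Since $K_*(R)=(\mathbb R,0)$ is divisible, the UCT also gives $KK(A,R)=\operatorname{Hom}(K_0(A),\mathbb R)$. Hence $\iota_*\kappa=[\theta]$.

Apply Theorem 2 to $M_2(B)$ and $\theta\oplus0$. The resulting embedding $\varphi$ has $[\varphi(1)]=[1_B]$. By cancellation, a unitary conjugate of $\varphi$ maps unitally into the corner $B$. ∎

*Proof of Theorem 1.* If $A$ is not unital, replace it by its unitization $A+\mathbb C1\subset\pi_\tau(A)''$, which satisfies the same hypotheses. Let $\Gamma\subset\mathbb R$ be the rational span of $\tau_*(K_0(A))$. By [El], there is a unital AF algebra $B$ with ordered $K_0$-group $(\Gamma,\Gamma\cap\mathbb R_+,1)$. It is simple and infinite-dimensional and has a unique trace. Apply Corollary 3 with $\sigma=\tau_*$. ∎

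## 3. Rotating and lifting

### Notation

Fix a separable C\*-algebra $A$ and a \*-homomorphism $\theta:A\to R$. Let $H=L^2(R)$, which contains $R$ as a dense subspace. Let $\lambda(a)$ be left multiplication by $\theta(a)$ on $H$.

Put $\mathcal K=\mathcal K(\mathbb C\oplus H)$, and let $e$ be the projection onto $\mathbb C$. We identify $e(\mathcal K\otimes D)e$ with $D$, and write $y\oplus T$ for block diagonal operators with respect to $e$ and $1-e$. Let $G(D)$ be the group of unitaries in $1+\mathcal K\otimes D$.

Write $D_\infty=\ell^\infty(D)/c_0(D)$. Let $E\subset B_\infty$ consist of the classes of sequences that converge in $\|\cdot\|_2$ to an element of $R$. The limit map $q:E\to R$ is onto by Kaplansky's density theorem. This gives an extension
$$0\longrightarrow J\longrightarrow E\xrightarrow{\ q\ }R\longrightarrow0,$$
where $J$ consists of the $\|\cdot\|_2$-null sequences. The constant sequences give $B\subset E$.

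Put $M=M(\mathcal K\otimes B)\subset M(\mathcal K\otimes R)$. We compute inside $M_\infty$. It contains the C\*-algebra $M+\mathcal K\otimes E$, in which $\mathcal K\otimes E$ and $\mathcal K\otimes J$ are ideals. The induced surjection $q:\mathcal K\otimes E\to\mathcal K\otimes R$ is an $M$-bimodule map with kernel $\mathcal K\otimes J$. Matrix entries refer to a fixed orthonormal basis of $\mathbb C\oplus H$.

Finally, fix a compact set $\Omega\subset A$ with dense linear span. For a bounded linear map $\alpha$ on $A$ and a unitary $u$, write
$$\|\alpha\|_\Omega=\max_{a\in\Omega}\|\alpha(a)\|,\qquad(u\cdot\alpha)(a)=u\alpha(a)u^*.$$

**Lemma 4.** *Let $S\subset J$ be countable.*

*(a) There is a projection $p\in J$ with $px=xp=x$ for all $x\in S$.*

*(b) For any projection $p\in J$ and any nonzero projection $f\in B$, there is $w\in J$ with $w^*w=p$, $fw=w$ and $Sw=0$.*

*Proof.* (a) Take a strictly positive element of $C^*(S)$, and represent it by positive elements $y_n\in B$ with finite spectrum. Choose $\varepsilon_n>0$ with $\varepsilon_n\to0$ and $\operatorname{tr}(y_n)/\varepsilon_n\to0$. The projections $p_n=\chi_{[\varepsilon_n,\infty)}(y_n)$ satisfy $\operatorname{tr}(p_n)\to0$ and $\|y_n(1-p_n)\|\to0$. Take $p=(p_n)$.

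(b) Apply the argument for (a), with $fBf$ in place of $B$, to $\{fx^*xf:x\in S\}$. It gives projections $p'_n\le f$ such that $p'=(p'_n)\in J$ and $S(f-p')=0$. Represent $p$ by projections $p_n$. For large $n$ we have $\operatorname{tr}(p_n)<\operatorname{tr}(f-p'_n)$. So there are $w_n\in B$ with $w_n^*w_n=p_n$ and $w_nw_n^*\le f-p'_n$. Take $w=(w_n)$. ∎

### The rotation

Let $\gamma$ be a representation on $H\otimes B$ with $\gamma\sim\lambda$, and put
$$\mathcal D=\{\,y\oplus\gamma(a):y\in E,\ a\in A,\ q(y)=\theta(a)\,\}.$$
The next lemma is the main point of the paper. It moves $\mathcal K\otimes J$ into the corner $J$ while almost fixing $\mathcal D$.

**Lemma 5.** *Given compact sets $Y\subset\mathcal D$ and $X\subset\mathcal K\otimes J$ and $\varepsilon>0$, there is $s\in G(J)$ such that*
$$\|[s,d]\|<\varepsilon\quad(d\in Y),\qquad\|sxs^*-e\,sxs^*e\|<\varepsilon\quad(x\in X).$$

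*Proof.* We may assume that $X$ and $Y$ are finite and closed under adjoints, and that $X$ consists of contractions. Write $Y=\{y_i\oplus\gamma(a_i)\}$. For a unitary $U$ on $H\otimes B$, conjugation by $1\oplus U$ fixes the corner $E$ and preserves $\mathcal K\otimes J$. Since $\gamma\sim\lambda$, we may therefore assume $\gamma=\lambda$. Put $\eta=\varepsilon/10$.

By Lemma 4(a), applied to matrix entries, there is a projection $p\in J$ with $(1\otimes p)x=x$ for $x\in X$. The finite-rank positive contractions on $H$ with range in $R$ form a convex set containing an approximate unit of $\mathcal K(H)$. This set therefore contains a quasicentral approximate unit, so it contains an $h$ with
$$\|[\lambda(a_i),h]\|<\eta,\qquad\|(1-e-h^2\otimes1)x\|<\eta\quad(x\in X).\tag{1}$$

*An approximate intertwiner over $R$.* Let $v\in R$ be a partial isometry and $f=v^*v$. For a finite-rank operator $k=\sum_j|b_j\rangle\langle\xi_j|$ on $H$ with all $b_j\in R$, define
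$$Z(k)=\sum_j\langle\xi_j|\otimes b_jv\ \in\ e(\mathcal K\otimes R)(1-e).$$
This is the module map $H\otimes R\to R$ given by $\xi\otimes c\mapsto(k\xi)vc$. Thus $Z$ is well defined and linear, and
$$\theta(a)Z(k)-Z(k)\lambda(a)=Z([\lambda(a),k]),$$
$$Z(k)^*Z(k)-k^*k\otimes f=\sum_{j,l}|\xi_j\rangle\langle\xi_l|\otimes\big(v^*b_j^*b_lv-\operatorname{tr}(b_j^*b_l)f\big).$$
By (X), we can choose $v$, with $0\ne f\in B$, so that the last expression is as small as we wish for $k=h$ and for each $k=[\lambda(a_i),h]$. By (1), we can thus arrange that $z_0=Z(h)$ satisfies
$$\|z_0^*z_0-h^2\otimes f\|<\eta,\qquad\|\theta(a_i)z_0-z_0\lambda(a_i)\|<\eta.\tag{2}$$

*An approximate intertwiner over $J$.* Lift $z_0$ to $z_1\in e(\mathcal K\otimes E)(1-e)$. By (2), each of
$$z_1^*z_1-h^2\otimes f,\qquad y_iz_1-z_1\lambda(a_i)$$
is at distance less than $\eta$ from some element of $\mathcal K\otimes J$. Let $S$ consist of the matrix entries of these finitely many elements of $\mathcal K\otimes J$, together with those of $(e\otimes p)z_1$.

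Take $w$ from Lemma 4(b), and put $z=z_1(1\otimes w)\in e(\mathcal K\otimes J)(1-e)$. We have $Sw=0$ and $w^*fw=p$, and $1\otimes w$ commutes with the scalar operators $\lambda(a_i)$. Hence
$$(e\otimes p)z=0,\qquad\|z^*z-h^2\otimes p\|<\eta,\qquad\|[z,d]\|<\eta\quad(d\in Y).\tag{3}$$

*The rotation.* Put
$$s=\exp\big(\tfrac\pi2(z-z^*)\big)\in G(J).$$
Since $Y=Y^*$, (3) gives $\|[s,d]\|\le\frac\pi2\|[z-z^*,d]\|<\pi\eta<\varepsilon$ for $d\in Y$.

Let $x\in X$. Since $(z-z^*)(e\otimes p)=0$, left multiplication by $s$ fixes $ex$. The power series for $s$ gives
$$(1-e)s(1-e)=\cos\big(\tfrac\pi2|z|\big)(1-e).$$
For $t\ge0$ we have $|\cos(\pi t/2)|\le\frac\pi2|1-t|\le2|1-t^2|$. By (1) and (3),
$$\|(1-e)sx\|\le2\|(1-e-z^*z)x\|\le4\eta.$$
The same holds for $x^*$, so $\|sxs^*-e\,sxs^*e\|\le8\eta<\varepsilon$. ∎

For bounded linear maps $\alpha,\alpha':A\to M_\infty$, define the pseudometric
$$\Delta(\alpha,\alpha')=\inf_{v\in G(J)}\|v\cdot\alpha-\alpha'\|_\Omega.$$

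**Corollary 6.** *If $\delta,\delta':A\to\mathcal D$ are bounded linear maps with $\Delta(\delta,\delta')<\varepsilon$, then there is a unitary $u\in1+J$ with $\|(u\oplus1)\cdot\delta-\delta'\|_\Omega<\varepsilon$.*

*Proof.* Choose $v\in G(J)$ with $\|v\cdot\delta-\delta'\|_\Omega<\varepsilon$. Apply Lemma 5 to $X=\{v-1\}$ and $Y=\delta(\Omega)\cup\delta'(\Omega)$, with tolerance tending to $0$. Then
$$\|(svs^*)\cdot\delta-\delta'\|_\Omega\longrightarrow\|v\cdot\delta-\delta'\|_\Omega.$$
The distance from $svs^*$ to $(1+J)\oplus1$ also tends to $0$. By polar decomposition, so does its distance to the unitaries in that set. ∎

### Lifting almost commuting unitaries

**Lemma 7.** *Let $I$ be an ideal in a unital C\*-algebra $C$, and let $X\subset C$ be compact. Let $(v_t)_{t\in[0,1]}$ be a continuous path of unitaries in $C$ with $v_0=1$. Suppose $\|[v_t,x]+I\|<\varepsilon$ for all $t$ and all $x\in X$. Then some unitary $v\in v_1+I$ satisfies $\|[v,x]\|<\varepsilon$ for all $x\in X$.*

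*Proof.* We may assume that $C$ is generated by $X$ and the path. Then $I$ has a sequential approximate unit $(h_n)$ that is quasicentral in $C$. The positive contraction $k=(1-h_n)\in C_\infty$ commutes with $C$ and annihilates $I$. Hence
$$\Phi:C([0,1])\otimes C\to C_\infty,\qquad g\otimes c\mapsto g(k)c,$$
is a unital \*-homomorphism vanishing on $C_0((0,1])\otimes I$. In particular, $\|\Phi(F)\|\le\max_t\|F(t)+I\|$ whenever $F(0)=0$.

Let $V$ be the image under $\Phi$ of the path $(v_t)$. It is unitary, and taking $F(t)=[v_t,x]$ gives $\max_{x\in X}\|[V,x]\|<\varepsilon$. Since $k$ maps to $1$ in $(C/I)_\infty$, we can represent $V$ by elements $V_n\in v_1+I$. For large $n$, the unitary $v=V_n|V_n|^{-1}$ works. ∎

## 4. Proof of Theorem 2

### Step 1: conjugating over $R$

Every representation of $A$ over $B$ is weakly nuclear, because $B$ is nuclear. The same holds over $R$. Indeed, exactness gives a nuclear inclusion $A\subset\mathcal B(\ell^2)$, and every completely positive map from $A$ to the injective algebra $M_n(R)$ extends to $\mathcal B(\ell^2)$.

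The hypotheses on $\theta$ make $\lambda$ faithful on $A^+$, and $R$ contains no nonzero compact operator on $H$. By (K), $\lambda$ is absorbing over both $B$ and $R$.

Represent $\kappa$ by a Cuntz pair $(\alpha,\beta)$ over $B$. The pair $(0\oplus\alpha,\theta\oplus\beta)$ over $R$ has class $\iota_*\kappa-[\theta]=0$. Put
$$\gamma=\beta\oplus\lambda_\infty,\qquad\rho=0\oplus\alpha\oplus\lambda_\infty,$$
and identify the Hilbert space underlying $\gamma$ with $H$. Then $\gamma\sim\lambda$ over $B$, so Section 3 applies. The maps $\rho$ and $0\oplus\gamma$ take values in $M$ and form a Cuntz pair representing $\kappa$. By (DE), there is a continuous path $(u_t)$ in $G(R)$ with
$$\|u_t\cdot\rho-\theta\oplus\gamma\|_\Omega\longrightarrow0.\tag{4}$$

### Step 2: lifting to $E$

Choose $t_1<t_2<\cdots$ such that the norm in (4) is less than $2^{-k}$ for $t\ge t_k$. We construct lifts $w_k\in G(E)$ of $u_{t_k}$ with
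$$\|w_{k+1}\cdot\rho-w_k\cdot\rho\|_\Omega<2^{1-k}.$$

Paths in $G(R)$ starting at $1$ lift to paths in $G(E)$ starting at $1$. Since $K_1(R)=0$, the group $G(R)$ is path connected, so $w_1$ exists.

Given $w_k$, lift the path $u_tu_{t_k}^*$, for $t\in[t_k,t_{k+1}]$, to a path $(v_t)$ in $G(E)$ starting at $1$. For $a\in\Omega$, the norm of $[v_t,w_k\rho(a)w_k^*]$ modulo $\mathcal K\otimes J$ is
$$\|u_t\rho(a)u_t^*-u_{t_k}\rho(a)u_{t_k}^*\|<2^{1-k}.$$
Apply Lemma 7 with $C=M+\mathcal K\otimes E$, $I=\mathcal K\otimes J$ and $X=(w_k\cdot\rho)(\Omega)$. It gives a unitary $v$, and $w_{k+1}=vw_k$ is the required lift.

The \*-homomorphisms $w_k\cdot\rho$ converge on $\Omega$, hence pointwise on $A$, to a \*-homomorphism $\mu$. After passing to a subsequence, we have $\|w_k\cdot\rho-\mu\|_\Omega<2^{-k}$.

The element $\mu(a)-0\oplus\gamma(a)$ lies in $\mathcal K\otimes E$, and by (4) its image under $q$ is $\theta(a)\oplus0$. Putting $\psi(a)=e\mu(a)e\in E$, we get
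$$\mu(a)=\big(\psi(a)\oplus\gamma(a)\big)+x(a),\qquad\psi(a)\oplus\gamma(a)\in\mathcal D,\quad x(a)\in\mathcal K\otimes J.$$

### Step 3: rotating the error into the corner

Apply Lemma 5 to $Y=(\psi\oplus\gamma)(\Omega)$ and $X=x(\Omega)$, with tolerance $2^{-k-1}$. It gives $s_k\in G(J)$ such that the map
$$\delta_k:A\to\mathcal D,\qquad\delta_k(a)=\big(\psi(a)+e\,s_kx(a)s_k^*e\big)\oplus\gamma(a),$$
satisfies $\|s_k\cdot\mu-\delta_k\|_\Omega<2^{-k}$. With $V_k=s_kw_k\in G(E)$, we obtain
$$\Delta(\delta_k,\mu)<2^{-k},\qquad\|V_k\cdot\rho-\delta_k\|_\Omega<2^{1-k}.\tag{5}$$

Represent $V_k$ by a sequence $(V_{k,n})_n$ in $G(B)$, and put $\rho_{k,n}=V_{k,n}\cdot\rho$. By (5) and the compactness of $\Omega$, the following hold for all sufficiently large $n$, depending on $k$, and all $a\in\Omega$:
$$\operatorname{dist}\big(\rho_{k,n}(a),\,B\oplus\gamma(a)\big)<2^{1-k},\qquad\big|\operatorname{tr}(e\rho_{k,n}(a)e)-\operatorname{tr}(\theta(a))\big|<2^{1-k}.\tag{6}$$
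Both inequalities are unchanged if $\rho_{k,n}$ is conjugated by $u\oplus1$ for a unitary $u\in B$.

### Step 4: comparing successive approximations

Let $r:\mathbb N\to\mathbb N$ tend to infinity. The map $(c_n)\mapsto(c_{r(n)})$ defines an endomorphism $c\mapsto c^r$ of $M_\infty$. It fixes $M$, preserves $\mathcal K\otimes E$, and satisfies $q(c^r)=q(c)$ there. It therefore preserves $\mathcal D$ and $G(J)$, and $w_k^rw_k^*\in G(J)$.

Since $w_k\cdot\rho\to\mu$ and $w_k^r\cdot\rho\to\mu^r$, it follows that
$$\Delta(\mu^r,\mu)=0.$$
By (5), $\Delta(\delta_k^r,\mu)<2^{-k}$ for every such $r$. Hence $\Delta(\delta_{k+1}^{r'},\delta_k^r)<2^{1-k}$ for any two such maps $r,r'$. Corollary 6 and (5) now give a unitary $u\in1+J$ with
$$\big\|\big((u\oplus1)V_{k+1}^{r'}\big)\cdot\rho-V_k^r\cdot\rho\big\|_\Omega<5\cdot2^{-k}.\tag{7}$$

Consequently there is $N_k$ such that
$$\inf_{u\in U(B)}\|(u\oplus1)\cdot\rho_{k+1,m}-\rho_{k,n}\|_\Omega<5\cdot2^{-k}\qquad(m,n\ge N_k).\tag{8}$$
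Otherwise, for each $j$ we could choose a violating pair $m=r'(j)\ge j$ and $n=r(j)\ge j$. Representing the unitary $u$ in (7) by unitaries in $B$ would then give a contradiction.

### Step 5: taking the limit

Choose $n_k\ge\max(N_1,\dots,N_k)$ so large that (6) holds for $n=n_k$. By (8), we can inductively choose unitaries $b_k\in B$ such that the \*-homomorphisms $\rho_k=(b_k\oplus1)\cdot\rho_{k,n_k}$ satisfy
$$\|\rho_{k+1}-\rho_k\|_\Omega<5\cdot2^{-k}.$$
They converge pointwise to a \*-homomorphism. By (6), the limit has the form $\varphi\oplus\gamma$, where $\varphi:A\to B$ satisfies $\operatorname{tr}\circ\varphi=\operatorname{tr}\circ\theta$. So $\varphi$ is a \*-homomorphism. It is injective because $\operatorname{tr}\circ\theta$ is faithful.

Finally, let $p$ be a projection in a matrix algebra over $A$. Then $K_0(\kappa)[p]$ is the difference class $[\rho(p)]-[0\oplus\gamma(p)]\in K_0(\mathcal K\otimes B)$. This class does not change when $\rho(p)$ is conjugated by an element of $G(B)$. Nor does it change when $\rho(p)$ is replaced by a nearby projection that agrees with it modulo $\mathcal K\otimes B$. It therefore equals
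$$[\varphi(p)\oplus\gamma(p)]-[0\oplus\gamma(p)]=[\varphi(p)].$$
This proves Theorem 2, and with it Theorem 1. ∎

## 5. Complement: uniqueness

Together with Corollary 3, the following recovers [S1, Theorem D]. The K-theory computation is of the kind used in [S1], but Corollary 6 replaces the absorption machinery.

**Proposition 8.** *Let $A$ be separable, unital and exact and satisfy the UCT, and suppose $K_0(B)$ is divisible. Two unital embeddings $\varphi,\psi:A\to B$ that agree on $K_0$ and on the trace are approximately unitarily equivalent.*

*Proof.* The maps extend to trace-preserving embeddings of one hyperfinite algebra into $R$, so they are approximately unitarily equivalent in $\|\cdot\|_2$. By Kaplansky density, there are unitaries $v_n\in B$ with $v_n\cdot\psi\to\varphi$ pointwise in $\|\cdot\|_2$.

It suffices to prove equivalence after adding a zero summand, since the conjugating unitaries then almost commute with $1\oplus0$. So replace $B$ by $M_2(B)$, and take $\theta=\iota\varphi$. Put $D=B+J$ and $\psi'=(v_n\cdot\psi)_n:A\to D$.

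*Nuclearity.* Since $A$ is exact, $\psi'$ is nuclear as a map into $B_\infty$ [Da, Proposition 3.3]. It is also nuclear into $D$, being the pointwise limit of the nuclear maps
$$h^{1/2}\psi'(\cdot)h^{1/2}+(1-h)^{1/2}\varphi(\cdot)(1-h)^{1/2}$$
as $h$ runs through a quasicentral approximate unit of $J$.

*K-theory.* By Lemma 4(a), $J$ is a directed union of unital corners $\prod p_nBp_n/\bigoplus p_nBp_n$. Working coordinatewise, every unitary matrix over such a corner is an exponential, and every projection splits into any given number of equivalent pieces. Thus $K_1(J)=0$ and $K_0(J)$ is divisible. The same holds for the split extension $D$.

Cancellation in $B$ shows that $K_0(J)\to K_0(B_\infty)$ is injective. The difference $K_0(\psi')-K_0(\varphi)$ takes values in $K_0(J)$ and vanishes in $K_0(B_\infty)$, so it is zero. The UCT gives $[\psi']=[\varphi]$ in $KK(A,D)$. This group equals $KK_{\rm nuc}(A,D)$, because $A$ is KK-equivalent to a commutative algebra [RS, Sk].

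*Cancellation.* The statement (DE) also holds for weakly nuclear pairs and $KK_{\rm nuc}$, provided $\lambda$ is weakly nuclear and absorbs all weakly nuclear representations [DE1, Theorem 3.10]. By (K), our $\lambda$ qualifies. Put $\gamma=\lambda_\infty$, and identify its Hilbert space with $H$.

For each $\varepsilon>0$ we get $v\in G(D)$ with $\|v\cdot(\psi'\oplus\gamma)-\varphi\oplus\gamma\|_\Omega<\varepsilon$. Applying $q$ shows that $q(v)\in G(B)$ fixes $\varphi\oplus\gamma$ to within $\varepsilon$. Since $q(v)^*v\in G(J)$, it follows that $\Delta(\psi'\oplus\gamma,\varphi\oplus\gamma)=0$. By Corollary 6, $\psi'$ and $\varphi$ are approximately unitarily equivalent in $B_\infty$. Passing to coordinates finishes the proof. ∎
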